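\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\bfk{\mathbf{k}}
\def\bfm{\mathbf{m}}
\def\bfc{\mathbf{c}}
\def\bfe{\mathbf{e}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\title{A Rodrigues formula and bases for the derivation modules
of dihedral multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wakamiko found a basis and the exponents for the derivation module
$D(\A,\bfk)$ of a dihedral arrangement $\A$ with any integer-valued
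multiplicity $\bfk$ that is constant on orbits. We give a short,
self-contained proof of this result. It uses one operator, the flat
connection conjugated by powers of the defining polynomials of the orbits.
This operator can raise multiplicities as well as lower them. Its iterates
give the universal derivations by a formula of Rodrigues type, and one more
application gives the bases. The primitive derivation is never inverted,
and no exceptional cases arise.
\end{abstract}

\section{Introduction}

Fix a Euclidean plane $V$ with orthonormal coordinates $x_1,x_2$. Put
$S=\R[x_1,x_2]$, $F=\R(x_1,x_2)$ and
$\Der_F=F\partial_{x_1}\oplus F\partial_{x_2}$. A derivation is homogeneous
of degree $d$ when both of its coefficients are. Let $W=I_2(h)$, $h\ge3$, be
the dihedral group of order $2h$ acting on $V$, and let $\A$ be the set of
its $h$ reflecting lines. For $H\in\A$ choose orthonormal coordinates
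$\alpha_H,\beta_H$ with $H=\ker\alpha_H$, and let $\ord_H f$ be the exponent
of $\alpha_H$ in $f\in F$, with $\ord_H0=\infty$. Put
$Q=\prod_{H\in\A}\alpha_H$. The \textbf{derivation module} of a
\textbf{multiplicity} $\bfk\colon\A\to\Z$ is the $S$-module $D(\A,\bfk)$ of
all $\theta\in\Der_F$ with coefficients in $S[Q^{-1}]$ such that
\[
\ord_H\theta(\alpha_H)\ge\bfk(H),\qquad \ord_H\theta(\beta_H)\ge0
\qquad(H\in\A).
\]
This definition is due to Ziegler \cite{Z} for $\bfk\ge0$, and to Abe and
Terao \cite{A1,AT1} in general. The degrees of a homogeneous basis are the
\textbf{exponents}. We write
\[
\deg\bfk=\sum_{H\in\A}\bfk(H),\qquad
Q_\B^{\bfk}=\prod_{H\in\B}\alpha_H^{\bfk(H)}\quad(\B\subseteq\A).
\]

All multiplicities below are \textbf{equivariant}, that is, constant on
$W$-orbits. For even $h$ there are two orbits $\A_1,\A_2$, each with $n=h/2$
lines, and $(a_1,a_2)$ stands for the multiplicity with value $a_i$ on
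$\A_i$. For odd $h$ there is one orbit, with $n=h$ lines. We then put
$\A_1=\A$, $\A_2=\emptyset$ and use only pairs with $a_1=a_2$. In both cases
$n\ge2$ and $\deg(a_1,a_2)=(a_1+a_2)h/2$. Let
$Q_i=\prod_{H\in\A_i}\alpha_H$.

Bases for constant multiplicities were found in \cite{T,Y,AT1}, and Wakamiko
\cite{W} obtained bases and exponents for all $(a_1,a_2)\in\Z^2$. The proof
in \cite{W} starts from the constant case and from the theorem that
covariant differentiation along a primitive derivation is bijective on
invariant logarithmic derivations \cite{AT1,AT2}. It develops a theory of
universal derivations, treats fourteen ordinary and two exceptional cases,
and reaches the remaining negative multiplicities by duality. Our purpose is
to prove the whole result without these ingredients.

To state it, let $\nabla_\theta\,\xi$ be the derivation obtained by applying
$\theta$ to the coefficients of $\xi$. Thus
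$(\nabla_\theta\,\xi)(\alpha)=\theta(\xi(\alpha))$ for every linear form
$\alpha$. Put
\[
E=x_1\partial_{x_1}+x_2\partial_{x_2},\quad
D=\frac{x_1\partial_{x_2}-x_2\partial_{x_1}}{Q},\quad
X=(\partial_{x_1}Q_1)\partial_{x_2}-(\partial_{x_2}Q_1)\partial_{x_1}.
\]
Here $E$ is the Euler derivation and $D$ is a primitive derivation. Call
$\bfm=(m_1,m_2)$ \textbf{admissible} if $m_1,m_2$ are odd and congruent
modulo $4$. If $m_1\ge m_2$, write $\bfm=(1+2s+2t,\,1-2s+2t)$ with integers
$s\ge0$ and $t$, and define
\begin{equation}\label{rodrigues}
\zeta_\bfm=
\begin{cases}
Q_1^{m_1}Q_2^{m_2}\,\nabla_D^{\,t}
 \bigl(Q_2^{2s-1}\,\nabla_D^{\,s}(E/Q_1)\bigr)&(t\ge0),\\[4pt]
\nabla_D^{\,|t|}\bigl(Q_1^{2s+1}\,\nabla_D^{\,s}(E/Q_1)\bigr)&(t<0).
\end{cases}
\end{equation}
If $m_1<m_2$, exchange the two orbits. Only nonnegative powers of $\nabla_D$
occur. Finally, for multiplicities $\bfm,\bfk$ and $\zeta\in\Der_F$, define
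an $F$-linear map $T\colon\Der_F\to\Der_F$ by
\begin{equation}\label{T}
T(\theta)=Q_\B^{\bfk}\,\nabla_\theta\bigl(Q_\B^{-\bfm}\zeta\bigr),
\qquad \B=\{H\in\A\mid\bfk(H)>\bfm(H)\}.
\end{equation}

\begin{theorem}\label{main}
Let $\bfk=(a_1,a_2)$ with $a_1,a_2\in\Z$. If exactly one entry is odd, number
the orbits so that it is $a_1$. Let $\bfm$ be the unique admissible pair with
\[
a_1\le m_1\le a_1+1,\qquad a_2-1\le m_2\le a_2+2,
\]
and take $\zeta=\zeta_\bfm$ in \eqref{T}. Then $T(\theta_1),T(\theta_2)$ is a
homogeneous $S$-basis of $D(\A,\bfk)$, with $\theta_1,\theta_2$ and the
exponents as in Table~\ref{bases}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
$(a_1,a_2)$ & $\theta_1,\ \theta_2$ & exponents\\
\hline
both even & $\partial_{x_1},\ \partial_{x_2}$ &
$\frac{(a_1+a_2)h}{4},\ \ \frac{(a_1+a_2)h}{4}$\\
\hline
$a_1$ odd & $E,\ Q_2^{\,c}X$ &
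$\frac{(a_1+a_2-1-c)h}{4}+1,\ \ \frac{(a_1+a_2+1+c)h}{4}-1$\\
\hline
\end{tabular}
\caption{The two cases of Theorem \ref{main}; here $c=1-|a_2-m_2|$}
\label{bases}
\end{table}

Section 2 establishes three properties of $T$, and Section 3 deduces the
theorem from them. These two sections are the entire proof, and they quote
no result on arrangements. In Section 4 we show that the particular bases
listed in \cite{W} are recovered too. Section 5 lists the exponents by
parity.

The idea of producing bases by differentiating one invariant derivation is
Yoshinaga's \cite{Y}; see also \cite{AY,A1}. The map used there is \eqref{T}
with $\B=\emptyset$. Wakamiko's map for the exceptional cases,
$\theta\mapsto Q_1\nabla_\theta\,\zeta-m_1\theta(Q_1)\zeta$, is \eqref{T}
with $\bfk=\bfm+(1,-1)$, and it was our starting point. Conjugating a
lowering operator by a weight to get a raising operator is a classical
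device. It underlies the Rodrigues formula for Jacobi polynomials
\cite[\S4.3]{Sz} and appears in the theory of shift operators \cite{O}.
What we add is that $T(D)$ moves the multiplicity by any of $(\pm2,\pm2)$.
Hence the map that produces the bases also produces the derivation $\zeta$
that it needs.

\medskip
\noindent\textbf{Remark.}
We know of no published proof of the full statement other than \cite{W}.
The construction in \cite{ATW} treats the types $B_\ell$ and $F_4$ and again
uses $\nabla_D^{-1}$. The rank-two criteria for universality in
\cite{A2,AMRW} concern nonnegative multiplicities and require the exponents
to be known. Among dihedral arrangements, the integral formulas of
\cite{FWY} cover nonnegative multiplicities that are constant or of type
$B_2$; see also \cite{MN} for $B_2$. Feigin \cite{F} gave determinantal
formulas for dihedral quasi-invariants, which are related by \cite{AEFY} to
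invariant derivations of positive odd multiplicity.

\section{The conjugated connection}

When a line $H$ is fixed we drop it from $\alpha_H$, $\beta_H$ and $\ord_H$,
and the words \emph{even} and \emph{odd} refer to the reflection
$(\alpha,\beta)\mapsto(-\alpha,\beta)$. Each $w\in W$ permutes the factors of
$Q_i$ up to sign, so $wQ_i=\pm Q_i$. Looking at $\ord Q_i$, we see that
$Q_i$ is odd if $H\in\A_i$ and even otherwise. If a derivation $\zeta$ is
$W$-invariant, then $\zeta(\alpha)$ is odd and $\zeta(\beta)$ is even.

A \textbf{Saito pair} for $\bfk$ is a pair of $F$-independent homogeneous
elements of $D(\A,\bfk)$ whose degrees add up to $\deg\bfk$. The first lemma
is one direction of Saito's criterion \cite{S,Z,A1}.

\begin{lemma}\label{saito}
A Saito pair $\theta_1,\theta_2$ for $\bfk$ is an $S$-basis of $D(\A,\bfk)$.
\end{lemma}

\begin{proof}
For $\theta,\theta'\in D(\A,\bfk)$, the determinant $\det(\theta,\theta')$ of
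the coefficients lies in $S[Q^{-1}]$. For each $H$ it equals
$\pm(\theta(\alpha)\theta'(\beta)-\theta(\beta)\theta'(\alpha))$, which has
order at least $\bfk(H)$. So it lies in $Q_\A^{\bfk}S$. By degrees,
$\det(\theta_1,\theta_2)$ is a nonzero constant times $Q_\A^{\bfk}$. Cramer's
rule now writes every $\theta\in D(\A,\bfk)$ as an $S$-combination of
$\theta_1,\theta_2$.
\end{proof}

\begin{lemma}\label{local}
Fix $H$ and $c\in\{-1,0,1\}$. Let $\theta\in\Der_F$ satisfy
$\ord\theta(\alpha)\ge c$ and $\ord\theta(\beta)\ge0$, and let $f\in F$. Then

{\rm(1)} $\ord\theta(f)\ge\ord f-(1-c)$;

{\rm(2)} if $f$ is even and $\ord f\ge0$, then $\ord\theta(f)\ge0$.
\end{lemma}

\begin{proof}
We have
$\theta(f)=\theta(\alpha)\,\partial_\alpha f+\theta(\beta)\,\partial_\beta f$.
Expanding $f$ as a Laurent series in $\alpha$ over $\R(\beta)$ gives
$\ord\partial_\alpha f\ge\ord f-1$ and $\ord\partial_\beta f\ge\ord f$. In
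(2) it also gives $\ord\partial_\alpha f\ge1$.
\end{proof}

\begin{lemma}\label{injective}
Let $0\ne\xi\in\Der_F$ be homogeneous of nonzero degree, with $w\xi=\pm\xi$
for all $w\in W$. Then $\nabla_\theta\,\xi\ne0$ whenever
$0\ne\theta\in\Der_F$.
\end{lemma}

\begin{proof}
Write $\xi=f_1\partial_{x_1}+f_2\partial_{x_2}$. If a nonzero $\theta$ kills
$f_1$ and $f_2$, then $df_1\wedge df_2=0$. Contracting with $E$ and dividing
by $\deg\xi$ gives $f_1\,df_2=f_2\,df_1$. Hence $f_1,f_2$ are linearly
dependent over $\R$, so $\xi$ is a function times a constant vector $v\ne0$.
The line $\R v$ is then $W$-stable, which is impossible for $h\ge3$.
\end{proof}

\begin{definition}
Let $\bfm$ be admissible. A \textbf{seed} for $\bfm$ is a nonzero,
homogeneous, $W$-invariant $\zeta\in D(\A,\bfm)$ with
\[
\deg\zeta=1+\sum_{H\in\A}\frac{\bfm(H)-1}{2}=1+\frac{\deg\bfm-h}{2}.
\]
\end{definition}

For example, $E$ is a seed for $(1,1)$.

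\begin{proposition}\label{key}
Let $\zeta$ be a seed for $\bfm$. Suppose that $|\bfk(H)-\bfm(H)|\le2$ for
all $H$, and put $\bfc(H)=1-|\bfk(H)-\bfm(H)|$. Then the map $T$ of
\eqref{T}

{\rm(1)} sends $D(\A,\bfc)$ into $D(\A,\bfk)$,

{\rm(2)} is injective, and

{\rm(3)} is homogeneous of degree $(\deg\bfk-\deg\bfc)/2$.

\noindent
In particular, it sends Saito pairs for $\bfc$ to Saito pairs for $\bfk$.
\end{proposition}

\begin{proof}
Put $\xi=Q_\B^{-\bfm}\zeta$, so that
$T(\theta)=Q_\B^{\bfk}\nabla_\theta\,\xi$. Since $\B$ is a union of orbits,
$Q_\B^{-\bfm}$ is a product of powers of $Q_1$ and $Q_2$. Thus
$w\xi=\pm\xi$ for all $w\in W$.

(1) Let $\theta\in D(\A,\bfc)$. The coefficients of $T(\theta)$ lie in
$S[Q^{-1}]$. Fix $H$, put $k=\bfk(H)$ and $m=\bfm(H)$, and use
Lemma~\ref{local} with $1-c=|k-m|$.

If $k\le m$, then $Q_\B^{-\bfm}$ is even of order $0$. So $\xi(\alpha)$ has
order at least $m$, and $\xi(\beta)$ is even of order at least $0$. The lemma
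gives
\[
\ord\theta(\xi(\alpha))\ge m-(m-k)=k,\qquad \ord\theta(\xi(\beta))\ge0.
\]
This suffices because $\ord Q_\B^{\bfk}=0$.

If $k>m$, then $Q_\B^{-\bfm}$ is odd of order $-m$, and the two components
change roles. Now $\xi(\alpha)$ is even of order at least $0$, and
$\xi(\beta)$ has order at least $-m$. The lemma gives
\[
\ord\theta(\xi(\alpha))\ge0,\qquad \ord\theta(\xi(\beta))\ge-m-(k-m)=-k.
\]
This suffices because $\ord Q_\B^{\bfk}=k$.

(2) Every orbit has $n$ lines, so $\deg\xi\equiv\deg\zeta\equiv1\pmod n$.
As $n\ge2$, we have $\deg\xi\ne0$, and Lemma~\ref{injective} applies.

(3) By the identity $2\max(u,0)=u+|u|$, the degree of $T$ is
\[
\deg\zeta-1+\sum_{H\in\A}\max\bigl(\bfk(H)-\bfm(H),0\bigr)
=\sum_{H\in\A}\frac{\bfk(H)-\bfc(H)}{2}.\qedhere
\]
\end{proof}

\section{The bases}

\begin{proposition}\label{seeds}
For every admissible $\bfm$, the derivation $\zeta_\bfm$ of
\eqref{rodrigues} is a seed for $\bfm$.
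\end{proposition}

\begin{proof}
For each $H$ we have $D=\pm(\alpha\partial_\beta-\beta\partial_\alpha)/Q$.
So $D$ is $W$-invariant, lies in $D(\A,(-1,-1))$, and has degree $1-h$.

Let $\zeta$ be a seed for an admissible $\bfm$, and let $\bfk=\bfm+\bfe$,
where $\bfe$ is one of the steps $(\pm2,\pm2)$. Then $\bfk$ is admissible
and $\bfc=(-1,-1)$. By Proposition~\ref{key}, $T(D)$ is a nonzero element of
$D(\A,\bfk)$ of degree
\[
1-h+\frac{\deg\bfk+h}{2}=1+\frac{\deg\bfk-h}{2}.
\]
It is $W$-invariant, because $D$ and $\zeta$ are and each $w\in W$
multiplies $Q_\B^{\bfk}$ and $Q_\B^{-\bfm}$ by the same sign. So $T(D)$ is a
seed for $\bfk$.

When the same step is repeated, $\B$ does not change and the intermediate
factors cancel. Hence, for $j\ge0$,
\[
Q_\B^{\bfm+j\bfe}\,\nabla_D^{\,j}\bigl(Q_\B^{-\bfm}\zeta\bigr)
\quad\text{is a seed for }\bfm+j\bfe.
\]
Start from $E$ and take $s$ steps $(2,-2)$; for odd $h$ we have $s=0$. This
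gives the seed $Q_1^{2s+1}\nabla_D^{\,s}(E/Q_1)$ for $(1+2s,1-2s)$. Then take
$t$ steps $(2,2)$ if $t\ge0$, or $|t|$ steps $(-2,-2)$ if $t<0$. The result
is \eqref{rodrigues}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{saito} and Propositions \ref{key} and \ref{seeds}, it suffices
to show that $\theta_1,\theta_2$ is a Saito pair for $\bfc$. If $a_1,a_2$ are
even, then $\bfc=(0,0)$, and $\partial_{x_1},\partial_{x_2}$ is such a pair.

If $a_1$ is odd, then $\bfc=(1,c)$ with $c\in\{-1,0,1\}$. For each $H$,
\[
X=\pm\bigl((\partial_\alpha Q_1)\partial_\beta
-(\partial_\beta Q_1)\partial_\alpha\bigr).
\]
If $H\in\A_1$, then $\alpha$ divides $Q_1$ and hence $X(\alpha)$. If
$H\in\A_2$, then $Q_1$ is even, so $\alpha$ divides $X(\beta)$. Therefore
$Q_2^{\,c}X$ lies in $D(\A,\bfc)$, as does $E$. Euler's identity gives
$\det(E,Q_2^{\,c}X)=nQ_1Q_2^{\,c}$. So these two derivations are independent,
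of degrees $1$ and $\deg\bfc-1$.

In both cases, adding $(\deg\bfk-\deg\bfc)/2$ to the degrees of
$\theta_1,\theta_2$ gives the exponents in Table~\ref{bases}.
\end{proof}

\begin{example}
Write $\doteq$ for equality up to a nonzero real factor. For $h=4$, with
$Q_1\doteq x_1x_2$ and $Q_2\doteq x_1^2-x_2^2$, formula \eqref{rodrigues}
gives
\begin{align*}
\zeta_{(3,3)}&=Q^3\,\nabla_D(E/Q)\doteq
(x_1^5-5x_1^3x_2^2)\,\partial_{x_1}+(x_2^5-5x_1^2x_2^3)\,\partial_{x_2},\\
\zeta_{(5,1)}&=Q_1^5Q_2\,\nabla_D\bigl(Q_2\nabla_D(E/Q_1)\bigr)\doteq
x_1^5\,\partial_{x_1}+x_2^5\,\partial_{x_2}.
\end{align*}
\end{example}

\section{Universal derivations}

This section is not needed for Theorem~\ref{main}. It identifies our seeds
with the derivations used in \cite{W}. Assume that $h$ is even, and put
$D_1=Q_2D$.

\begin{proposition}\label{universal}
Let $\bfm=(m_1,m_2)$ be admissible.

{\rm(1)} The map $T\colon D(\A,\bfc)\to D(\A,\bfk)$ of
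Proposition~\ref{key} is bijective.

{\rm(2)} $\nabla_D\,\zeta_{\bfm}\doteq\zeta_{(m_1-2,\,m_2-2)}$.

{\rm(3)} If $m_2=1$, then
$\nabla_{D_1}^2\zeta_{\bfm}\doteq\zeta_{(m_1-4,\,1)}$.
\end{proposition}

\begin{proof}
(1) We only need a Saito pair for $\bfc$. Section 3 provides one if
$\bfc=(0,0)$ or if an entry of $\bfc$ is $1$. Otherwise $P=Q_\A^{-\bfc}$ is
$Q_1$, $Q_2$ or $Q$. The derivations $QD/P$ and
$\sum_i(\partial_{x_i}P)\partial_{x_i}/P$ then lie in $D(\A,\bfc)$, since
$\alpha$ divides $QD(\beta)$ and $\partial_\beta P$ whenever it divides $P$.
Their determinant is $-(\deg P)/P$, so they form a Saito pair.

(2) By Theorem~\ref{main}, the exponents of an admissible $\bfm$ are
$\deg\zeta_\bfm$ and $\deg\zeta_\bfm+h-2$. So seeds are unique up to a real
factor. Now use the step $(-2,-2)$ in the proof of Proposition~\ref{seeds}.

(3) It suffices to show that $\zeta'=\nabla_{D_1}^2\zeta_\bfm$ is a seed for
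$(m_1-4,1)$. It is $W$-invariant of degree $\deg\zeta_\bfm-2n$, as required.
Both $\zeta_\bfm$ and $\nabla_{D_1}\zeta_\bfm$ have degree $1$ modulo $n$, so
two applications of Lemma~\ref{injective} give $\zeta'\ne0$. For $H\in\A_1$,
the derivation $D_1$ preserves parity, and two applications of
Lemma~\ref{local} with $c=-1$ give the required orders. Along $H\in\A_2$ the
derivation $\zeta'$ has no pole, and $\zeta'(\alpha)$ is odd, hence of order
at least $1$.
\end{proof}

With $\bfk=\bfm-(1,1)$, part (1) says that $\zeta_{(2p+1,2q+1)}$ is
$(p,q)$-universal in the sense of \cite[Definition 2.2]{W}, for all integers
$p\equiv q\pmod2$. Parts (2) and (3) identify the derivations defined in
\cite{W} by means of inverse operators:
\[
\nabla_D^{-q}\,\nabla_{D_1}^{\,q-p}E\doteq\zeta_{(2p+1,2q+1)}.
\]
The same holds with the orbits exchanged. Consequently, the isomorphisms
behind the fourteen ordinary cases of \cite{W} are part (1) with
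$\bfk\le\bfm$. Those behind the two exceptional cases are part (1) with
$\bfk=\bfm\pm(1,-1)$. The auxiliary results of \cite[\S2]{W} in dimension
greater than two are neither used nor reproved here.

\section{Conclusion}

For every dihedral arrangement and every equivariant multiplicity, of any
signs, formulas \eqref{rodrigues} and \eqref{T} produce a basis by
differentiation and multiplication alone. In the second row of
Table~\ref{bases}, we have $c=1$ if $a_1-a_2\equiv0\pmod4$, $c=-1$ if
$a_1-a_2\equiv2\pmod4$, and $c=0$ if $a_2$ is even. Substituting these values
gives Table~\ref{exponents}, which agrees with \cite[Table 4]{W}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
$a_1,\ a_2$ & exponents & difference\\
\hline
odd, $a_1-a_2\equiv0\pmod4$ &
$\frac{(a_1+a_2-2)h}{4}+1,\ \ \frac{(a_1+a_2+2)h}{4}-1$ & $h-2$\\
\hline
odd, $a_1-a_2\equiv2\pmod4$ &
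$\frac{(a_1+a_2)h}{4}+1,\ \ \frac{(a_1+a_2)h}{4}-1$ & $2$\\
\hline
one odd, one even &
$\frac{(a_1+a_2-1)h}{4}+1,\ \ \frac{(a_1+a_2+1)h}{4}-1$ & $\frac h2-2$\\
\hline
both even &
$\frac{(a_1+a_2)h}{4},\ \ \frac{(a_1+a_2)h}{4}$ & $0$\\
\hline
\end{tabular}
\caption{Exponents for all equivariant multiplicities}
\label{exponents}
\end{table}

\end{document}
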